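# The Weil representation of a finite abelian group of arbitrary order: the exact obstruction and the normalization of the Fourier transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gurevich, Hadani and Howe showed that for odd $n$ the Fourier transform on $\mathbb Z/n$ is $i^{(n-1)/2}\sqrt n$ times an operator of the linear Weil representation. We extend this theorem to every finite abelian group. The obstruction to linearizing the Weil representation has order $1$, $2$ or $4$, and we determine the order from the elementary divisors. The obstruction vanishes exactly when the type of the Sylow $2$-subgroup satisfies the Rogers–Ramanujan gap condition. In every case we compute the constants that place all the Fourier transforms in one minimal cover.

## 1. Introduction

Write $\mathbf e(t)=e^{2\pi it}$ and $\zeta=\mathbf e(1/8)$. Let $\mathbb T$ be the unit circle, and let $n^\circ$ be the odd part of $n$. The symbol $\left(\frac un\right)$ is Kronecker's, so $\left(\frac u2\right)=(-1)^{(u^2-1)/8}$ for odd $u$.

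### 1.1. The problem

Let $A$ be a finite abelian group and $\mathcal H_A$ the Hilbert space of functions on $A$. The *Heisenberg group* $H_A$ is generated by $\mathbb T$, the translations, and the multiplications by characters. Commutators define a symplectic pairing on $V=H_A/\mathbb T=A\times\widehat A$.

Put $Pf(x)=f(-x)$. Let $\mathcal C_A$ be the unitary normalizer of $H_A$ (the *Clifford group*), and put
$$\mathcal G_A=\{U\in\mathcal C_A: UP=PU\},\qquad G_A=\mathcal G_A/\mathbb T .$$
Then $G_A$ is the automorphism group of the symmetric Heisenberg group $(H_A,\operatorname{Ad}P)$. There is an exact sequence (see §2)
$$1\to V[2]\to G_A\to \mathrm{Sp}(V)\to1 .$$
For odd $|A|$ we have $G_A=\mathrm{Sp}(V)$; in particular $G_{\mathbb Z/n}=\mathrm{SL}_2(\mathbb Z/n)$ for odd $n$. In general one must pass to an extension of $\mathrm{Sp}(V)$, since Galindo [Ga] proved that $\mathcal C_A/\mathbb T\to\mathrm{Sp}(V)$ splits if and only if $4\nmid|A|$.

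The *Weil representation* is the projective action of $G_A$ on $\mathcal H_A$. Let $m(A)$ be the order of its class in $H^2(G_A,\mathbb T)$. Thus $m(A)=1$ means that it can be linearized. In general $m(A)$ is the least number of scalars in a subgroup of $\mathcal G_A$ that maps onto $G_A$.

A nondegenerate symmetric pairing $b:A\times A\to\mathbb T$ defines a Fourier transform
$$F_bf(y)=\sum_{x\in A}b(x,y)f(x),\qquad \Phi_b=|A|^{-1/2}F_b\in\mathcal G_A .$$
Let $w_b$ be its class in $G_A$. We determine $m(A)$, and the scalar by which $F_b$ must be divided to lie in a minimal cover of $G_A$.

### 1.2. Previous results

For $A=\mathbb Z/n$ with $n$ odd and $b(x,y)=\mathbf e(uxy/n)$, Gurevich, Hadani and Howe [GHH] proved that
$$F_b=\left(\frac un\right)i^{(n-1)/2}\sqrt n\;\rho(w_b),\tag{1}$$
where $\rho$ is a linearization. This relation underlies their proofs of quadratic reciprocity and of the sign of the Gauss sum.

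The odd order theory is complete. One has $m(A)=1$ [Is, CMS], and Ladisch [La] gives a closed formula for the whole character. Lysenko [Ly] constructs a canonical model, and records that the case of even order remains open.

In even order the following is known.

- Polishchuk [Po], working with group schemes, shows that the analogous obstruction is killed by $8$ and by $|A|$, and that it can be nonzero.
- Gurevich and Hadani [GH] construct a fourfold cover when $A$ is an elementary abelian $2$-group.
- The groups $(\mathbb Z/n)^r$ can be treated with the classical theta transformation formula. See [FP] for the related Schur multiplier.
- The representation of $\mathrm{Mp}_2(\mathbb Z)$ attached to one quadratic form on $A$ is known explicitly [St]. For noncyclic $A$ it sees only a small part of $G_A$.

To my knowledge, neither $m(A)$ nor a criterion for $m(A)=1$ was known for general $A$.

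### 1.3. Results

Write the Sylow $2$-subgroup of $A$ as $\bigoplus_{j=1}^r\mathbb Z/2^{a_j}$, with $1\le a_1\le\dots\le a_r$ and basis $e_1,\dots,e_r$. We call $(a_1,\dots,a_r)$ the *type*, and put $a_0=0$. Let $k\in\{0,\dots,r\}$ be the largest integer such that $a_j=j$ for all $j\le k$.

**Theorem 1.** *For every finite abelian group $A$,*
$$m(A)=\begin{cases}1&\text{if } a_j-a_{j-1}\ge2\text{ for all }1\le j\le r,\\ 4&\text{if } k<r\text{ and }a_{k+1}=k,\\ 2&\text{otherwise.}\end{cases}$$

Thus $m(A)=4$ exactly when the type begins $1,2,\dots,k,k$. For example:

| type | $(2,4,7,9)$ | $(2,3)$ | $(1,2,3,3)$ | $(1,2,4,4)$ | $(2,3,3)$ |
|---|---|---|---|---|---|
| $m(A)$ | $1$ | $2$ | $4$ | $2$ | $2$ |

By the second Rogers–Ramanujan identity, the number of abelian groups of order $2^N$ with $m(A)=1$ equals the number of partitions of $N$ into parts $\equiv\pm2\pmod 5$.

**Theorem 2.** *There is a subgroup $G_A^\sharp\subset\mathcal G_A$, mapping onto $G_A$ with kernel of order $m(A)$, which contains $C_b^{-1}F_b$ for every nondegenerate symmetric $b$. The constants $C_b$ are as follows.*

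*(a) If $m(A)=1$, then $b$ is an orthogonal sum of pairings $\mathbf e(u_sxy/N_s)$ on cyclic groups $\mathbb Z/N_s$. For every such decomposition,*
$$C_b=\prod_s\left(\frac{u_s}{N_s}\right)i^{(N_s^\circ-1)/2}\sqrt{N_s}.$$

*(b) If $m(A)=2$, write $b(e_j,e_l)=\mathbf e(\beta_{jl}/2^{a_j})$ with $\beta_{jl}\in\mathbb Z$. Let $\Delta=\det(\beta_{jl})_{k<j,l\le r}$, with $\Delta=1$ if $k=r$. Then $\Delta$ is odd and*
$$C_b^2=(-1)^{(|A|^\circ\Delta-1)/2}\,(-i)^{r+k}\,|A| .$$

*(c) If $m(A)=4$, then $C_b^4=(-1)^r|A|^2$.*

In case (a), $G_A^\sharp$ is the image of a linearization $\rho$, and $F_b=C_b\,\rho(w_b)$. For odd cyclic $A$ this is (1). Comparing the decompositions of $\mathbb Z/pq$ with one and with two summands gives quadratic reciprocity, as in [GHH]. The new content of both theorems lies in even order.

A *symmetric Heisenberg group* is a pair $(H,\sigma)$ as follows. The group $H$ is a central extension of a finite abelian group $V$ by $\mathbb T$ with nondegenerate commutator pairing, so $H\cong H_A$ for some $A$. The automorphism $\sigma$ is trivial on $\mathbb T$ and induces $-1$ on $V$.

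A *canonical representation* of $(H,\sigma)$ is an irreducible representation with tautological central character that is functorial under isomorphisms of such pairs. Its existence is equivalent to linearizability of the projective action of $\operatorname{Aut}(H,\sigma)$.

**Corollary 3.** *The pair $(H,\sigma)$ has a canonical representation if and only if $\sigma$ fixes the preimage of $V[2]$ pointwise and $a_j-a_{j-1}\ge2$ for all $j$.*

This settles the even order case of Lysenko's problem for Heisenberg groups with full centre. Lysenko also fixes a reduction of the centre to $\mu_{\exp A}$. In even order that is additional structure, and we do not treat that variant.

We also determine the obstruction for the full Clifford group.

**Theorem 4.** *The least number of scalars in a subgroup of $\mathcal C_A$ that maps onto $\mathcal C_A/\mathbb T$ is $2\exp A$ if $r\ge2$ and $a_{r-1}=a_r$. Otherwise it is $\exp A$.*

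The lower bounds in Theorem 1 come from explicit relations (§3). The upper bounds come from the $2$-adic metaplectic group and from three operations that reduce the type (§§4–5).

## 2. Preliminaries

We use the standard Stone–von Neumann facts. The group $H_A$ spans $\operatorname{End}\mathcal H_A$. The automorphisms of $H_A$ that are trivial on $\mathbb T$ form the group $\mathcal C_A/\mathbb T$, and those that are also trivial on $V$ are inner.

Since $\operatorname{tr}P=|A[2]|\neq0$, an invertible operator that commutes with $P$ up to a scalar commutes with $P$. Hence $G_A=\operatorname{Aut}(H_A,\operatorname{Ad}P)$. The kernel of $\mathcal G_A\to\mathrm{Sp}(V)$ is $H_A\cap\mathcal G_A$, which is the preimage of $V[2]$.

A *character of degree $d$* of a group of unitary operators containing $\mathbb T$ is a homomorphism $\chi$ to $\mathbb T$ with $\chi(z)=z^d$ on scalars. Such a character of $\mathcal G_A$ is a splitting of the pushout of $\mathcal G_A$ along $z\mapsto z^d$. Therefore
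$$\mathcal G_A\text{ has a character of degree }d\iff m(A)\mid d .$$
We will take $G^\sharp_A=\ker\chi$ for a suitable $\chi$ of degree $m=m(A)$. The constants in Theorem 2 are then given by
$$C_b^m=|A|^{m/2}\chi(\Phi_b).\tag2$$

By the Skolem–Noether theorem we have the following factorization principle.

> (F) A unitary operator on $\mathcal H_A\otimes\mathcal H'$ that normalizes $H_A\otimes1$ has the form $U\otimes U'$, with $U\in\mathcal C_A$ and $U'$ unitary.

### 2.1. The odd part

Write $A=A_2\oplus A_o$, with $A_2$ a $2$-group and $|A_o|$ odd. The two corresponding summands of $V$ are characteristic, so (F) gives $\mathcal C_A=\mathcal C_{A_2}\otimes\mathcal C_{A_o}$. The remark on $\operatorname{tr}P$ then gives $\mathcal G_A=\mathcal G_{A_2}\otimes\mathcal G_{A_o}$. A character of degree $d$ of either product is a pair of characters of degree $d$ of its factors.

Let $\mathcal H^\pm$ be the eigenspaces of $P$ on $\mathcal H_{A_o}$. Their dimensions differ by $1$, so
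$$\chi_o(U)=\det(U|\mathcal H^+)/\det(U|\mathcal H^-)$$
is a character of degree $1$ of $\mathcal G_{A_o}$. This is a known construction; see [La]. Consequently $m(A)=m(A_2)$.

**Lemma 5** ([GHH]). *Let $n$ be odd and $b(x,y)=\mathbf e(uxy/n)$, with $u$ prime to $n$. Every character $\chi$ of degree $1$ of $\mathcal G_{\mathbb Z/n}$ satisfies $\chi(\Phi_b)=\left(\frac un\right)i^{(n-1)/2}$.*

*Proof.* The quotient $\chi^n/\det$ is a character of $\mathrm{SL}_2(\mathbb Z/n)$. This group is generated by two elements of order $n$, so the character has odd order. As $\Phi_b^4=1$, it is trivial on $\Phi_b$.

The Vandermonde evaluation in [GHH] gives $\det\Phi_b=i^{n(n-1)/2}$ for $u=1$. For general $u$ this is multiplied by the sign of the permutation $x\mapsto ux$, which is $\left(\frac un\right)$ by the Zolotarev–Frobenius lemma. Since $\chi(\Phi_b)^4=1$ and $n$ is odd, the claim follows. ∎

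### 2.2. Generators

From here to the end of §5, $A$ is a nontrivial $2$-group and $n_j=2^{a_j}$.

Let $X_j$ be the translation $f(x)\mapsto f(x+e_j)$. Define multiplication operators
$$Z_j=\mathbf e(x_j/n_j),\qquad T_j=\mathbf e(x_j^2/2n_j),\qquad Q_{jl}=\mathbf e(x_jx_l/n_j)\quad(j<l).$$
For odd $u$, let $S_j[u]$ be the Fourier transform in the $j$-th variable with kernel $n_j^{-1/2}\mathbf e(ux_jy_j/n_j)$, and put $S_j=S_j[1]$. For $\alpha\in\operatorname{Aut}A$ put $M_\alpha f=f\circ\alpha^{-1}$. The operators $T_j,Q_{jl},S_j[u],M_\alpha$ lie in $\mathcal G_A$.

Let $e_j,f_j\in V$ be the classes of $X_j,Z_j$, and let $V_j=\langle e_j,f_j\rangle$. Conjugation acts on $V$ as follows, with the basis vectors not shown being fixed:
$$T_j:\ e_j\mapsto e_j-f_j,\qquad S_j:\ f_j\mapsto e_j\mapsto-f_j,$$
$$Q_{jl}:\ e_l\mapsto e_l-f_j,\quad e_j\mapsto e_j-(n_l/n_j)f_l .$$

**Lemma 6.** *The group $\mathcal G_A$ is generated by $\mathbb T$ and the $S_j,T_j,Q_{jl}$, and it maps onto $\mathrm{Sp}(V)$.*

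*Proof.* Let $\Gamma\subset\mathrm{Sp}(V)$ be generated by the images of these operators. It contains each $\mathrm{SL}(V_j)$. Write $v_j$ for the component of $v\in V$ in $V_j$.

First suppose $v_r\in e_r+\mathbb Zf_r$. Then some element of $\Gamma$ fixes $f_r$ and sends $v$ to $e_r$. Indeed, use $\mathrm{SL}(V_j)$ to move $v_j$ into $\mathbb Zf_j$ for each $j<r$, and then apply powers of the $Q_{jr}$ and of $T_r$.

Next let $v$ have order $n_r$. If $v_r$ has smaller order, then some $v_j$ has order $n_j=n_r$. Moving $v_j$ to $e_j$ and applying $Q_{jr}$ makes $v_r$ of order $n_r$. We can then arrange $v_r=e_r$. So $v$ is $\Gamma$-conjugate to $e_r$, and hence to $f_r$.

Now let $g\in\mathrm{Sp}(V)$. After multiplying by an element of $\Gamma$ we may assume $gf_r=f_r$. Then $ge_r$ is as in the first step, so we may also assume $ge_r=e_r$. Thus $g$ preserves $V_r^\perp$, and induction on $r$ gives $\Gamma=\mathrm{Sp}(V)$.

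Finally, $H_A\cap\mathcal G_A$ is generated by $\mathbb T$, the elements $Z_j^{n_j/2}=T_j^{n_j}$, and their conjugates $X_j^{n_j/2}$ under $S_j$. ∎

## 3. Lower bounds

**Lemma 7.** *Let $\chi$ be a character of degree $d$ of $\mathcal G_A$, and put $t_j=\chi(T_j)$.*

1. *We have $\chi(S_j[u])=t_j^{3u}\,\zeta^{-du}\left(\frac u2\right)^{da_j}$.*
2. *We have $t_j^4=(-1)^d$. If $a_j=1$, then $d$ is even and $t_j^6=i^d$.*
3. *For $j<l$ and $q=n_l/n_j$, we have $t_j^q=t_l^q=\chi(Q_{jl})\in\{\pm1\}$.*

*Proof.* For 1 and 2, drop the index $j$ and write $S=S_j[u]$. The classical dyadic Gauss sum is
$$\gamma:=n^{-1/2}\sum_{z\bmod n}\mathbf e(uz^2/2n)=\zeta^u\left(\frac u2\right)^a .$$
This is immediate for $n=2,4$. For $n\ge8$ the odd $z$ cancel under $z\mapsto z+n/2$, and the even $z$ give the value for $n/4$.

Completing the square in the kernel of $ST^uS$ gives $ST^uS=\gamma\,T^{-u}S^{-1}T^{-u}$. Hence $(ST^u)^3=\gamma$. Together with $S^4=1$ this proves 1.

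Raising 1 to the fourth power, with $u=1$, gives $t^{12}=(-1)^d$. Since $T^{2n}=1$, the order of $t$ is a power of $2$, so $t^4=(-1)^d$. If $n=2$, then $T^4=1$ shows that $d$ is even, and $S^2=1$ gives $t^6=i^d$.

For 3, conjugate by operators $M_\alpha$. The substitutions $x_l\mapsto x_l+qx_j$, $\;x_j\mapsto x_j+x_l$ and $x_j\mapsto-x_j$ give, respectively,
$$T_l\sim T_lQ_{jl}T_j^q,\qquad T_j\sim T_jQ_{jl}T_l^q,\qquad Q_{jl}\sim Q_{jl}^{-1},$$
where $\sim$ denotes conjugacy in $\mathcal G_A$. Now apply $\chi$. ∎

**Proposition 8.** *If $m(A)=1$, then $a_j-a_{j-1}\ge2$ for all $j$. If $k<r$ and $a_{k+1}=k$, then $m(A)\nmid2$.*

*Proof.* Suppose $\chi$ has degree $1$. By Lemma 7(2), $a_1\ge2$ and every $t_j$ has order $8$. By Lemma 7(3), $4$ divides every $n_{j+1}/n_j$.

Now suppose that the type begins $1,2,\dots,k,k$ and that $\chi$ has degree $2$. Lemma 7(2) gives $t_1^2=-1$. Lemma 7(3) with $q=2$ gives $t_k^2=\dots=t_1^2=-1$. But Lemma 7(3) for the pair $(k,k+1)$ has $q=1$, so $t_k=\pm1$. This is a contradiction. ∎

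## 4. Consequences of the 2-adic Weil representation

We first state the published result that we use. Let $W=\mathbb Q_2^r\oplus\mathbb Q_2^r$, with form $\langle(x,y),(x',y')\rangle=x\cdot y'-y\cdot x'$. For a nontrivial character $\psi$ of $\mathbb Q_2$, define operators on the Schwartz space of $\mathbb Q_2^r$ by
$$\pi_\psi(x,y)\phi(z)=\psi(y\cdot z+\tfrac12x\cdot y)\,\phi(z+x).$$
They satisfy $\pi_\psi(v)\pi_\psi(v')=\psi(\frac12\langle v,v'\rangle)\pi_\psi(v+v')$.

**Fact** (Weil [We], Ranga Rao [Ra]; see also [Ku, Ch. I]). There is a central extension $\mathrm{Mp}(W)$ of $\mathrm{Sp}(W)$ by $\{\pm1\}$, independent of $\psi$. For each $\psi$ it has a unitary representation $\omega_\psi$ on the Schwartz space. The kernel $\{\pm1\}$ acts by the scalars $\pm1$, and
$$\omega_\psi(\tilde g)\pi_\psi(v)\omega_\psi(\tilde g)^{-1}=\pi_\psi(gv)$$
whenever $\tilde g$ lies over $g$. For symmetric $B$ and $\alpha\in\mathrm{GL}_r(\mathbb Z_2)$, the matrices
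$$\begin{pmatrix}1&0\\B&1\end{pmatrix},\qquad\begin{pmatrix}\alpha&0\\0&{}^t\alpha^{-1}\end{pmatrix},\qquad\begin{pmatrix}1&B\\0&1\end{pmatrix}$$
have lifts $\mathsf l(B),\mathsf d(\alpha),\mathsf u(B)$, independent of $\psi$, which act as follows.

- The element $\mathsf l(B)$ multiplies $\phi(z)$ by $\psi(-\frac12z\cdot Bz)$.
- The element $\mathsf u(B)$ multiplies the $\psi$-Fourier transform $\hat\phi(\xi)$ by $\psi(\frac12\xi\cdot B\xi)$.
- The element $\mathsf d(\alpha)$ sends $\phi$ to $\gamma_\psi(\det\alpha)\,\phi\circ\alpha^{-1}$.

Here $\gamma_\psi$ is a quotient of Weil indices. For a unit $t$ it satisfies $\gamma_\psi(t)^2=(-1)^{(t-1)/2}$. Moreover $\gamma_\psi(t)=1$ if $t$ is a square, that is, if $t\equiv1\pmod8$.

The two unipotent subgroups generate $\mathrm{Sp}(W)$, so all the $\omega_\psi(\tilde g)$ commute with $\phi(z)\mapsto\phi(-z)$.

In the next proposition, an automorphism $\alpha$ of $A$ is represented by an integer matrix. Its determinant is odd.

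**Proposition 9.**

1. *The group $\mathcal G_A$ has a character $\chi_4$ of degree $4$ with $\chi_4(T_j)=\chi_4(M_\alpha)=1$.*
2. *If $a_1\ge2$, it has a character $\chi_2$ of degree $2$ with $\chi_2(T_j)=1$ and $\chi_2(M_\alpha)=(-1)^{(\det\alpha-1)/2}$.*
3. *Suppose $a_1\ge3$, and let $A'$ have type $(a_1-1,\dots,a_r-1)$. There is a homomorphism $\mathcal G_A\to\mathcal G_{A'}$ that is the identity on scalars. Hence $m(A)\mid m(A')$.*

*Proof.* Let $\psi$ be the character of $\mathbb Q_2$ that equals $\mathbf e$ on $\mathbb Z[\frac12]$. Put $D=\operatorname{diag}(n_1,\dots,n_r)$, and consider the mutually dual lattices
$$\Lambda=D\mathbb Z_2^r\oplus\mathbb Z_2^r,\qquad\Lambda^*=\mathbb Z_2^r\oplus D^{-1}\mathbb Z_2^r .$$
Since the $n_j$ are even, the $\pi_\psi(\Lambda)$-fixed functions are exactly those supported on $\mathbb Z_2^r$ and periodic under $D\mathbb Z_2^r$. They form $\mathcal H_A$. On this space $\mathbb T\pi_\psi(\Lambda^*)$ restricts to $H_A$, and $V=\Lambda^*/\Lambda$.

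Let $K\subset\mathrm{Mp}(W)$ be the preimage of the stabilizer of $\Lambda$. Restricting $\omega_\psi$ to $\mathcal H_A$ gives a homomorphism $R:K\to\mathcal G_A$.

The operators $T_j$ and $Q_{jl}$ are images of elements $\mathsf l(B)\in K$. Consider the symplectic map $(0,e_j/n_j)\mapsto(e_j,0)\mapsto(0,-e_j/n_j)$ that fixes the other coordinates. It preserves $\Lambda$ and acts on $H_A$ as $S_j$ does, so $S_j\in\mathbb TR(K)$. By Lemma 6,
$$\mathcal G_A=\mathbb T\,R(K).\tag3$$

We now compute the scalars in $R(K)$. Suppose $R(\tilde g)=s\in\mathbb T$, and write $g=\left(\begin{smallmatrix}\alpha&\beta\\ \kappa&\delta\end{smallmatrix}\right)$. Then $(g-1)\Lambda^*\subset\Lambda$, so $\alpha\equiv1$ and $\beta\equiv0\pmod{n_1}$. In particular $\alpha\in\mathrm{GL}_r(\mathbb Z_2)$, and
$$\tilde g=\varepsilon\;\mathsf l(\kappa\alpha^{-1})\,\mathsf d(\alpha)\,\mathsf u(\alpha^{-1}\beta),\qquad\varepsilon=\pm1.\tag4$$
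Let $\phi_0$ be the indicator function of $\mathbb Z_2^r$. Its Fourier transform is supported on $\mathbb Z_2^r$, so $\mathsf u(\alpha^{-1}\beta)$ fixes it. Applying (4) to $\phi_0$ and evaluating at $0$ gives
$$s=\varepsilon\,\gamma_\psi(\det\alpha),\qquad\det\alpha\equiv1\pmod{n_1}.\tag5$$

Thus $s^4=1$ always, and $s^2=1$ if $4\mid n_1$. By (3), the formula $\chi_d(zR(\tilde g))=z^d$ defines a character of $\mathcal G_A$ for $d=4$, and also for $d=2$ if $a_1\ge2$. The stated values follow because $T_j$ and $\gamma_\psi(\det\alpha)M_\alpha$ lie in $R(K)$ for every $\alpha\in\operatorname{Aut}A$. This proves 1 and 2.

For 3, put $\psi'(t)=\psi(2t)$. The $\pi_{\psi'}(\frac12\Lambda)$-fixed functions are those supported on $\mathbb Z_2^r$ and periodic under $\frac12D\mathbb Z_2^r$. They form $\mathcal H_{A'}$, and on this space $\mathbb T\pi_{\psi'}(\Lambda^*)$ restricts to $H_{A'}$. So $\omega_{\psi'}$ gives a homomorphism $R':K\to\mathcal G_{A'}$ from the same group $K$.

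We claim that $R(\tilde g)=s\in\mathbb T$ implies $R'(\tilde g)=s$. For $v\in\Lambda^*$, write $gv=v+\lambda$ with $\lambda\in\Lambda$. Since $\psi'(\frac12\langle v,\lambda\rangle)=\psi(\langle v,\lambda\rangle)=1$, we have $\pi_{\psi'}(gv)=\pi_{\psi'}(v)$ on $\mathcal H_{A'}$. Therefore $R'(\tilde g)$ centralizes $H_{A'}$, and it is a scalar $s'$.

The $\psi'$-Fourier transform of $\phi_0$ is supported on $\frac12\mathbb Z_2^r$, and $\beta\equiv0\pmod8$. So $\mathsf u(\alpha^{-1}\beta)$ again fixes $\phi_0$, and (4) gives $s'=\varepsilon\gamma_{\psi'}(\det\alpha)$. As $\det\alpha\equiv1\pmod 8$, we obtain $s'=\varepsilon=s$.

By the claim and (3), $zR(\tilde g)\mapsto zR'(\tilde g)$ is a well-defined homomorphism $\mathcal G_A\to\mathcal G_{A'}$. ∎

## 5. Two reductions

Both reductions pass to an eigenspace of a lifted isotropic subgroup, as in [Po, Ly]. In even order the lift must be chosen invariantly. We use the quadratic form on $\mathbb F_2^2$ that equals $-1$ at every nonzero vector.

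**Proposition 10.** *Suppose $a_1=2$ and $a_j\ge3$ for $j\ge2$. Let $A'$ have type $(a_2-2,\dots,a_r-2)$. Then $m(A)\mid m(A')$.*

*Proof.* For $v\in V[4]$, choose $h\in H_A$ over $v$ and put $E(v)=hPh^{-1}P$. This depends only on $v$. If $U\in\mathcal G_A$ lies over $g$, then $UE(v)U^{-1}=E(gv)$. So $\mathcal G_A$ preserves the subspace $\mathcal E\subset\mathcal H_A$ on which
$$E(v)=1\ \text{ for } v\in V[4]\cap2V,\qquad E(v)=-1\ \text{ for } v\in V[4]\setminus2V .$$

For $v=\sum(p_je_j+q_jf_j)$ we have
$$E(v)=\prod_j\mathbf e(-2p_jq_j/n_j)\,X_j^{2p_j}Z_j^{2q_j}.$$
The scalar factor is $(-1)^{p_1q_1}$ for $j=1$. For $j\ge2$ it is $1$, because $n_j/4$ divides $p_j$ and $q_j$, and $8\mid n_j$. Moreover $v\in2V$ if and only if $p_1$ and $q_1$ are even, that is, if and only if $(-1)^{p_1q_1+p_1+q_1}=1$. Hence $\mathcal E$ is defined by
$$X_1^2=Z_1^2=-1,\qquad X_j^{n_j/2}=Z_j^{n_j/2}=1\quad(j\ge2).$$

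Thus $\mathcal E=(\delta_1-\delta_3)\otimes\mathcal H_{A'}$, using coordinates $x_j=2x_j'$ with $x'_j\in\mathbb Z/(n_j/4)$ for $j\ge2$. The preimage of $2V$ in $H_A$ is normalized by $\mathcal G_A$, and its restriction to $\mathcal E$ is $H_{A'}$. The operator $P$ restricts to minus the parity operator of $A'$. So restriction to $\mathcal E$ is a homomorphism $\mathcal G_A\to\mathcal G_{A'}$ that is the identity on scalars. ∎

The next proof uses the substitution $(s,t)\mapsto(s+t,s-t)$ from Mumford's addition formula [Mu].

**Proposition 11.** *Suppose $A=\mathbb Z/2\oplus L$, where $L$ has type $(a_2,\dots,a_r)$ with all entries at least $2$. Let $A'=L/L[2]$, of type $(a_2-1,\dots,a_r-1)$. Every character $\chi'$ of degree $2$ of $\mathcal G_{A'}$ gives a character $\chi$ of degree $2$ of $\mathcal G_A$.*

*If the summands $\mathbb Z/2$ and $L$ are orthogonal for $b$, then*
$$\chi(\Phi_b)=-\chi'(\Phi_{b'}),$$
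*where $b'$ is the pairing on $A'$ induced by $b^2$.*

*Proof.* For $v\in V[2]$, choose $h\in H_A$ over $v$ and put $E(v)=h\otimes h^{-1}$. This depends only on $v$. Let $\mathcal E\subset\mathcal H_A\otimes\mathcal H_A$ be the subspace on which $E(v)=1$ for $v\in V[2]\cap 2V$ and $E(v)=-1$ for $v\in V[2]\setminus2V$. It is preserved by $U\otimes U$ for every $U\in\mathcal C_A$.

The three operators $E(v)$ with $0\ne v\in V_1$ are
$$X_1\otimes X_1,\qquad Z_1\otimes Z_1,\qquad -X_1Z_1\otimes X_1Z_1 .$$
Their common $(-1)$-eigenspace in $\mathcal H_{\mathbb Z/2}^{\otimes2}$ is spanned by $\theta=\delta_0\otimes\delta_1-\delta_1\otimes\delta_0$. For $j\ge2$, the operators $X_j^{n_j/2}$ and $Z_j^{n_j/2}$ are commuting involutions.

It follows that $\mathcal E$ consists of the vectors $\theta\otimes f$, where $f$ is a function on $L\times L$ supported on $\{x+y\in2L\}$ and invariant under the diagonal copy of $L[2]$. The map $(s,t)\mapsto(s+t,s-t)$ is a bijection
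$$A'\times A'\to\{(x,y):x+y\in2L\}/L[2].$$
It identifies $\mathcal E$ with $\mathcal H_{A'}\otimes\mathcal H_{A'}$, unitarily up to a constant. Under this identification:

- the operators $h\otimes h$, for $h\in H_A$, become the group $H_{A'}\otimes1$;
- $1\otimes P$ becomes the interchange of the two factors;
- the interchange of the two factors $\mathcal H_A$ becomes $-1\otimes P'$, where $P'$ is the parity operator of $A'$.

For $U\in\mathcal G_A$, the operator $U\otimes U$ normalizes the group in the first item and commutes with the operators in the other two. By (F) and the first two items, $(U\otimes U)|_{\mathcal E}=U'\otimes U'$ with $U'\in\mathcal C_{A'}$. By the third item, $U'\in\mathcal G_{A'}$.

The operator $U'$ is unique up to sign, and $U'=\pm z$ when $U=z\in\mathbb T$. So $\chi(U)=\chi'(U')$ is a character of degree $2$.

Finally take $U=\Phi_b$, with orthogonal summands. The unitary Fourier transform on $\mathbb Z/2$ has determinant $-1$, so its tensor square sends $\theta$ to $-\theta$. On $L\times L$ we have
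$$b(s+t,s'+t')\,b(s-t,s'-t')=b'(s,s')\,b'(t,t'),$$
and the normalizing factor is $|L[2]|/|L|=1/|A'|$. Hence $U'\otimes U'=-\Phi_{b'}\otimes\Phi_{b'}$, that is, $U'=\pm i\Phi_{b'}$. ∎

## 6. Proof of Theorem 1

By §2.1 we may assume that $A$ is a $2$-group. For the trivial group $m(A)=1$. Proposition 9(1) gives $m(A)\mid4$ in all cases.

*If all $a_j-a_{j-1}\ge2$, then $m(A)=1$.* Use induction on $|A|$. If $a_1\ge3$, apply Proposition 9(3). If $a_1=2$, apply Proposition 10. In both cases $m(A)\mid m(A')$ for a smaller group $A'$ that satisfies the same gap condition.

*If $k=r$ or $a_{k+1}\ne k$, then $m(A)\mid2$.* By maximality of $k$, the hypothesis says that $a_j\ge k+2$ for all $j>k$. We can therefore apply Proposition 11 exactly $k$ times. This leads to the group of type $(a_{k+1}-k,\dots,a_r-k)$. That group is either trivial or covered by Proposition 9(2), so it admits a character of degree $2$. Hence so does $\mathcal G_A$.

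Proposition 8 gives the converses of both statements. Together with $m(A)\mid4$, this proves the theorem. ∎

## 7. Proof of Theorem 2

The summands $A_2$ and $A_o$ are orthogonal for every $b$, so $\Phi_b$ factors accordingly. On $\mathcal G_{A_o}$ we use the character $\chi_o^{m(A)}$.

A nondegenerate symmetric pairing of odd order is an orthogonal sum of cyclic ones [Wa], and Lemma 5 applies to each tensor factor. In particular, the odd part contributes $(-1)^{(|A|^\circ-1)/2}$ to $\chi(\Phi_b)$ if $m(A)=2$, and $1$ if $m(A)=4$. By (2), it remains to choose a character of $\mathcal G_{A_2}$ and evaluate it.

On $A_2$ the matrix $\beta=(\beta_{jl})_{1\le j,l\le r}$ defines an automorphism, and
$$\Phi_{b|A_2}=M_\beta^{-1}S_1\cdots S_r.\tag6$$

**Case (c).** Use $\chi_4$. Lemma 7(1) gives $\chi_4(S_j)=-1$, so its value on (6) is $(-1)^r$.

**Case (b).** We may assume $A=A_2$. Use the character $\chi$ of degree $2$ constructed in §6. For every type with $m(A)\mid 2$ we show, by induction on $k$, that $\Delta$ is odd and
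$$\chi(\Phi_b)=(-1)^{(\Delta-1)/2}(-i)^{r+k}.$$
For $k=0$ this follows from (6) and Proposition 9(2), since Lemma 7(1) gives $\chi_2(S_j)=-i$.

Let $k\ge1$. Then $b(e_1,e_1)=-1$. Otherwise $b(e_1,\cdot)$ would be trivial on $A[2]\subset\langle e_1\rangle+2A$, and we would have $e_1\in A[2]^\perp=2A$.

For $j\ge2$, replace $e_j$ by $e_j+e_1$ where necessary to make it orthogonal to $e_1$. This change of basis conjugates $\Phi_b$ by some $M_\alpha$, so it does not affect $\chi(\Phi_b)$. It changes $\beta_{jl}$ by a multiple of $n_j/2$, which is divisible by $4$ for $j>k$. So it does not affect $\Delta$ modulo $4$.

Proposition 11 now gives $\chi(\Phi_b)=-\chi'(\Phi_{b'})$. The pairing $b'$ has matrix $(\beta_{jl})_{j,l\ge2}$, and both $r$ and $k$ drop by $1$. This completes the induction.

**Case (a).** We first show that $\mathcal G_{A_2}$ has a unique character of degree $1$ with
$$\chi(T_j)=\zeta^3\quad\text{for all }j.\tag7$$
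Uniqueness follows from Lemmas 6 and 7.

For existence, write the action of $g\in G_{A_2}$ in blocks $g_{jl}:V_l\to V_j$. If $l\neq j$, then $|a_l-a_j|\ge2$, so every composite $V_j\to V_l\to V_j$ is divisible by $4$. Hence $g\mapsto g_{jj}\bmod4$ is multiplicative. By Lemma 6 its image lies in $\mathrm{SL}_2(\mathbb Z/4)$.

The abelianization of $\mathrm{SL}_2(\mathbb Z/4)$ is cyclic of order $4$, generated by an elementary unipotent matrix. We thus obtain characters $\eta_j$ of $G_{A_2}$ with $\eta_j(T_j)=i$ and $\eta_j(T_l)=1$ for $l\ne j$. By Theorem 1 a character of degree $1$ exists, and by Lemma 7(2) its values $t_j$ are primitive eighth roots of unity. Multiplying it by powers of the $\eta_j$ gives (7).

Two bases of $A_2$ differ by an automorphism $\alpha$, and $M_\alpha\in\mathcal G_{A_2}$. So (7) holds in every basis. Lemma 7(1) then gives, in every basis,
$$\chi(S_j[u])=\zeta^{9u}\zeta^{-u}\left(\frac u2\right)^{a_j}=\left(\frac u2\right)^{a_j}.\tag8$$

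Next, $b|A_2$ has an orthogonal basis. Since the $a_j$ are distinct, $(n_r/2)e_r$ is orthogonal to every $e_j$ with $j<r$. Nondegeneracy forces $b(e_r,e_r)$ to have order $n_r$. So $\langle e_r\rangle$ splits off orthogonally, and we continue by induction.

Finally, take any orthogonal cyclic decomposition of $b$, and consider a summand $\mathbf e(uxy/N)$ with $N=2^aN^\circ$. On the generators $N^\circ$ and $2^a$ of $\mathbb Z/N$, it splits as
$$\mathbf e(uN^\circ xy/2^a)\ \perp\ \mathbf e(u2^axy/N^\circ).$$
The nontrivial $2$-parts of the summands give a basis of $A_2$. By (8) and Lemma 5, this summand contributes to $\chi(\Phi_b)$ the factor
$$\left(\frac{uN^\circ}2\right)^{a}\left(\frac{u2^a}{N^\circ}\right)i^{(N^\circ-1)/2}=\left(\frac uN\right)i^{(N^\circ-1)/2}.$$
Here we used the supplementary law $\left(\frac{N^\circ}2\right)=\left(\frac2{N^\circ}\right)$. Formula (2) now gives (a). ∎

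## 8. Proofs of Corollary 3 and Theorem 4

*Proof of Corollary 3.* Identify $H$ with $H_A$. Then $\sigma=\operatorname{Ad}(hP)$ for some $h\in H_A$, lying over $v\in V$. Since $V[2]^\perp=2V$, the automorphism $\sigma$ fixes the preimage of $V[2]$ pointwise if and only if $v\in2V$.

If $v=2v_1$, choose $h_1$ over $v_1$. Then $h_1Ph_1^{-1}$ is a scalar multiple of $hP$. So $(H,\sigma)\cong(H_A,\operatorname{Ad}P)$, and Theorem 1 applies.

If $v\notin2V$, some $h_1$ over $V[2]$ anticommutes with $hP$. Then $\operatorname{Ad}h_1$ and $\sigma$ are commuting elements of $\operatorname{Aut}(H,\sigma)$ whose lifts anticommute. So no linearization exists. ∎

*Proof of Theorem 4.* The number in question is the least positive degree $\ell$ of a character of $\mathcal C_A$. By §2.1 it is the least common multiple of its values for $A_2$ and $A_o$, so we treat these separately. Put $n=\exp A$. Every $n$-th root of unity is a commutator in $H_A$, so $n\mid\ell$.

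Since $\mathcal G_A$ maps onto $\mathrm{Sp}(V)$, we have $\mathcal C_A=H_A\mathcal G_A$. A $\mathcal G_A$-invariant character $\lambda$ of $H_A$ and a character $\chi$ of $\mathcal G_A$ therefore combine to a character of $\mathcal C_A$, provided they agree on $H_A\cap\mathcal G_A$. To construct $\lambda$ we use
$$(hh')^d=h^dh'^d[h',h]^{d(d-1)/2}.\tag9$$

If $n$ is odd, take $\lambda(h)=h^n$ and $\chi=\chi_o^n$. This gives $\ell=n$.

Now let $A$ be a nontrivial $2$-group. The character $\chi_4$ is trivial on $Z_j^{n_j/2}=T_j^{n_j}$ and on its conjugate $X_j^{n_j/2}$. Together with $\mathbb T$, these elements generate $H_A\cap\mathcal G_A$. So $\lambda(h)=h^{2n}$ and $\chi=\chi_4^{n/2}$ agree there, and $\ell\mid2n$. There are three cases.

*The case $A=\mathbb Z/2$.* The determinant has degree $2$, so $\ell=n$.

*The case $n\ge4$ with only $n_r$ equal to $n$.* Put $\lambda(h)=-h^n$ if the class of $h$ in $V$ has order $n$, and $\lambda(h)=h^n$ otherwise. This sign is the quadratic form on $V/V[n/2]\cong\mathbb F_2^2$ that equals $-1$ away from zero. Its polarization is $[h',h]^{n/2}$, so by (9) $\lambda$ is an invariant character. It agrees with $\chi_4^{n/4}$ on $H_A\cap\mathcal G_A$. Hence $\ell=n$.

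*The case $n_{r-1}=n_r=n$.* We have
$$T_rX_rT_r^{-1}=\mathbf e(-1/2n)\,Z_r^{-1}X_r,\qquad Q_{r-1,r}X_{r-1}Q_{r-1,r}^{-1}=Z_r^{-1}X_{r-1}.$$
By the second relation, every character of $\mathcal C_A$ is trivial on $Z_r$. By the first, it is then trivial on $\mathbf e(1/2n)$. Hence $\ell=2n$. ∎
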